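\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}_*}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sob}{\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ham}{\mathfrak{H}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\ec}{^{\epsilon,c}}
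\newcommand{\tOp}{\widetilde{\Op}{}\ec}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Reg}{Reg}

\title{A short proof of the Peierls-Onsager effective dynamics for semimetals
in long-range magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cornean, Helffer and Purice on the
Peierls-Onsager substitution for a family of Bloch eigenvalues that is isolated
only at fixed quasi-momentum. The setting is theirs: periodic elliptic
pseudodifferential operators in any dimension, a possibly non-trivial Bloch
bundle, and weak magnetic fields that need neither decay nor vary slowly. The
proof rests on two observations. On rapidly decaying vectors the operators
involved are Lipschitz functions of the field, and magnetic translations act on
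these operators by translating the field. No magnetic symbolic calculus is
needed, and the error in the time evolution becomes linear in time instead of
quartic.
\end{abstract}

\tableofcontents

\section{Introduction}

An electron in a crystal placed in a weak magnetic field is commonly described
by a lattice model: one keeps a few Bloch bands and multiplies their hopping
amplitudes by the phases of the vector potential. This rule goes back to Peierls
\cite{Pe}. It is hard to justify, because a field that does not decay is not a
small perturbation in the sense of operators. Cornean, Helffer and Purice
\cite{CHP1} justified it under very weak assumptions. The purpose of this paper
is to prove their theorem by more elementary means.

\subsection{Informal overview}

For a band that is separated from the others by spectral gaps and has localized
Wannier functions, the substitution was established by Helffer and Sj\"ostrand
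\cite{HS} and by Nenciu \cite{Ne1}; see \cite{CIP} for non-constant fields.
Overlapping bands were treated in \cite{PST,FT} for slowly varying vector
potentials. The theorem of \cite{CHP1} requires neither a global gap, nor a
Wannier basis, nor slow variation.

The same authors reorganized the argument in \cite{CHP2}, where the almost
invariant subspace is defined directly from a magnetic frame. That proof still
uses the magnetic pseudodifferential calculus and the spectral continuity
theorems of \cite{AMP,CP}, and it has a separate analysis of fields with a
constant part. Cornean, Peluso and Thorn \cite{CPT} give an elementary
construction of almost invariant subspaces to all orders. It concerns bounded
lattice operators in a constant field and leaves the continuum case open.

Our starting point is to regard every operator as a function $X_b$ of the
perturbing field $b$, written in the transverse gauge. Two properties matter.
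First, $X_b$ is \emph{Lipschitz in $b$ on rapidly decaying vectors}, although it
need not be norm continuous. Second, $X_b$ is \emph{covariant}: conjugation by
the magnetic translation with $\gamma\in\Z^d$ turns it into
$X_{b(\cdot+\gamma)}$. For the effective matrix $M_b$, covariance is the exact
identity
\[
[M_b]_{\alpha,\beta}=\Lambda_b(\alpha,\beta)\,
\m\big(b(\cdot+\beta)\big)_{\alpha-\beta},
\]
where $\Lambda_b$ is the Peierls phase and $\m(b)$ is the column of $M_b$ at the
origin. The substitution consists in replacing $b(\cdot+\beta)$ by its constant
part, and the Lipschitz property bounds the error. This shortens the proof in
four places.
\begin{itemize}
\item Both properties pass to products without any computation. They replace the
magnetic Moyal product and the magnetic Beals criterion, and the flux is
estimated only once.
\item Constant and non-constant fields are treated together. The frame is
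obtained by one normalization, where \cite{CHP1} uses two normalizations and two
Sz.-Nagy unitaries.
\item The same estimate proves the stability of spectral gaps, so no spectral
continuity theorem is quoted.
\item The time evolution follows from Duhamel's formula, without almost analytic
extensions. The factor $(1+|t|)^4$ of \cite{CHP1} becomes $|t|$.
\end{itemize}

Several ingredients are borrowed. Attaching magnetic phases to localized
functions and kernels goes back to \cite{Lu,Z,HS,Ne1,CN,Ne2}, and covariant
families are familiar from the $C^*$-algebraic approach \cite{Be}. Localized
Parseval frames for Bloch bundles are due to \cite{Ku2,AK}. The normalization in
Proposition \ref{P-W} is that of \cite{CHP1}, and taking the span of the frame
as the almost invariant subspace follows \cite{CHP2}. The parametrix in Lemma
\ref{L-gap} is a variant of the one in \cite{CP}. Proposition \ref{P-red}
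combines the Feshbach-Schur argument, also used in \cite{CHP1}, with the
$\sin\Theta$ argument of Davis and Kahan \cite{DK}. What we add is the reduction
of all the magnetic estimates to the two properties above, and the use of the
last argument for the dynamics.

\subsection{The framework}

Let $\Gamma=\Z^d$, $\E=[-1/2,1/2)^d$ and $\jb{x}=(1+|x|^2)^{1/2}$. We work in
$\HH=L^2(\R^d)$ and in $\KK=\ell^2(\Gamma;\Co^n)$, whose canonical basis is
$\{e_{\gamma,j}\}$; the integer $n$ is fixed in Subsection \ref{SS-main}. Scalar
products are antilinear in the first factor, and $E_J(H)$ is the spectral
projection of $H$ for the set $J$.

For $k\in\R$, let $\Sob^k$ be the usual Sobolev space and let $\D^k$ be the
Fr\'echet space defined by the norms $\|\jb{x}^\nu u\|_{\Sob^k}$, $\nu\ge0$. The
Schwartz space $\Sch=\bigcap_k\D^k$ is dense in each $\D^k$. We write
$\s\subset\KK$ for the Fr\'echet space of rapidly decaying sequences. An
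estimate $O(\epsilon)$ in a Fr\'echet space is meant for each seminorm.

A bounded operator $X$ between two of the spaces $\Sob^k$, $\KK$ is called
\emph{local} if $X(\theta)=e^{-i\theta\cdot x}Xe^{i\theta\cdot x}$ is a smooth
function of $\theta\in\R^d$ in operator norm. A family is \emph{uniformly local}
if, for each multi-index $a$, the norms $\|\partial^aX(0)\|$ are bounded.
Differentiating $e^{-i\theta\cdot x}Xu=X(\theta)e^{-i\theta\cdot x}u$ and
$X(\theta)^{-1}$ at $\theta=0$ gives two well-known facts.
\begin{itemize}
\item[(L1)] A uniformly local family is equicontinuous between the corresponding
spaces $\D^k$, $\s$.
\item[(L2)] If $X$ is local and invertible, then $X^{-1}$ is local, with bounds
depending only on $\|X^{-1}\|$ and on the norms $\|\partial^aX(0)\|$ with
$a\ne0$.
\end{itemize}

\subsection{The magnetic quantization}

The class $S^p_1$ consists of the symbols with
$|\partial_x^a\partial_\xi^{a'}F|\le C_{a,a'}\jb{\xi}^{p-|a'|}$, and
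$S^{-\infty}=\bigcap_pS^p_1$. A \emph{magnetic field} is a real closed $2$-form
whose components are bounded with all their derivatives. Vector potentials are
taken smooth, with polynomially bounded derivatives of all orders. Put
$\Lambda^A(x,y)=\exp(-i\int_{[x,y]}A)$. The operator with amplitude $q$ is
\[
u\mapsto(2\pi)^{-d}\iint e^{i\xi\cdot(x-y)}q(x,y,\xi)\,u(y)\,dy\,d\xi ,
\]
and $\Op^A(F)$ is the one with amplitude $\Lambda^A(x,y)F(\frac{x+y}2,\xi)$.
Besides basic Bloch-Floquet theory \cite{Ku1}, we quote three facts.
\begin{itemize}
\item[(F1)] \emph{Sobolev continuity} \cite[Chapters 2, 3]{Kg}. Given
$p,k\in\R$, there are $L$ and $C$ such that the operator with amplitude $q$ maps
$\Sob^{k+p}$ to $\Sob^k$ with norm at most
\[
C\max_{|a|+|a'|\le L}\ \sup\ \jb{\xi}^{|a'|-p}\,
|\partial_{x,y}^a\partial_\xi^{a'}q| .
\]
The symbol bounds of higher order may grow polynomially in $(x,y)$, as one sees
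by inserting cut-offs $\kappa(x/R)\kappa(y/R)$ and letting $R\to\infty$.
\item[(F2)] \emph{Ordinary elliptic theory} \cite[Chapters 2, 3]{Kg}. Let
$h\in S^p_1$ be elliptic and periodic in $x$, and let $A^\circ$ be periodic.
Then $\Op^{A^\circ}(h)=\Op^0(h^\circ)$ with $h^\circ\in S^p_1$ elliptic and
periodic, so that elliptic regularity holds in the scale $\Sob^k$. This is the
usual reduction of an amplitude to a symbol. It applies because
$\Lambda^{A^\circ}(x,x)=1$ and the derivatives of $\Lambda^{A^\circ}$ are
bounded by powers of $\jb{x-y}$.
\item[(F3)] \emph{Self-adjointness} \cite[Theorem 2.7]{IMP}. If $h\in S^p_1$,
$p>0$, is real, elliptic and bounded below, and $dA$ is a magnetic field, then
$\Op^A(h)$ is essentially self-adjoint on $\Sch$.
\end{itemize}
The last fact is needed already to state the problem. Note also that for
$F\in S^p_1$ the operator $\Op^0(F):\Sob^{k+p}\to\Sob^k$ is local, since
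conjugation replaces $F(x,\xi)$ by $F(x,\xi+\theta)$.

\section{The problem}

\subsection{The unperturbed Hamiltonian}

\begin{hypothesis}\label{H-1}
The symbol $h\in S^p_1$, with $p>0$, is real, elliptic, bounded below and
$\Gamma$-periodic in $x$. The potential $A^\circ$ is $\Gamma$-periodic. The
closure $H^\circ$ of $\Op^{A^\circ}(h)$ satisfies $E_0:=\inf\sigma(H^\circ)>0$.
\end{hypothesis}

By (F2), the domain of $(H^\circ)^j$ is $\Sob^{jp}$. Let $\T=\R^d/2\pi\Z^d$
carry the normalized measure. The Bloch-Floquet transform
\[
\hat u(\theta)=\sum_{\gamma\in\Gamma}e^{-i\theta\cdot\gamma}\,
u(\cdot+\gamma)|_{\E}
\]
is unitary from $\HH$ onto $L^2(\T;L^2(\E))$ and maps $\D^0$ onto
$C^\infty(\T;L^2(\E))$. It decomposes $H^\circ$ into fibres $\hat H(\theta)$
whose inverses are compact and depend smoothly on $\theta$. Let
$\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ be the eigenvalues of
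$\hat H(\theta)$, and let $\lambda_0=-\infty$.

\begin{hypothesis}\label{H-2}
For some $k_0\ge1$ and $N\ge0$ one has $\lambda_{k_0-1}<\lambda_{k_0}$ and
$\lambda_{k_0+N}<\lambda_{k_0+N+1}$ everywhere on $\T$, and
\[
E_-:=\sup\lambda_{k_0-1}\ <\ E_+:=\inf\lambda_{k_0+N+1}.
\]
\end{hypothesis}

Let $\hat P(\theta)$ be the spectral projection of $\hat H(\theta)$ for the
family $\B=\{\lambda_{k_0},\dots,\lambda_{k_0+N}\}$. It has rank $N+1$, and it
is smooth in $\theta$ by the Riesz formula with a locally constant contour. The
projection $P_\B$ with these fibres commutes with $H^\circ$. The operator
$H^\circ$ is bounded on $\Ran P_\B$, and its restriction to $\ker P_\B$ has no
spectrum in $(E_-,E_+)$.

\subsection{The perturbed Hamiltonian}

\begin{hypothesis}\label{H-3}
The perturbing field is $B\ec=\epsilon B^\bullet+c\epsilon B^\epsilon$, with
$\epsilon\ge0$ small and $c\in[0,1]$. Here $B^\bullet$ is constant, and the
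magnetic fields $B^\epsilon$ and each of their derivatives are bounded uniformly
in $\epsilon$.
\end{hypothesis}

Choose $A\ec$ with $dA\ec=B\ec$, and put $A=A^\circ+A\ec$ and
$\Lambda\ec=\Lambda^{A\ec}$. The perturbed Hamiltonian $H\ec$ is the closure of
$\Op^A(h)$. The Peierls-Onsager quantization of a rapidly decaying sequence $\m$
of $n\times n$ matrices is the operator on $\KK$ with matrix
\[
[\tOp(\m)]_{\alpha,\beta}=\Lambda\ec(\alpha,\beta)\,\m_{\alpha-\beta}.
\]

\subsection{The main result}\label{SS-main}

The following known fact is proved in Subsection \ref{SS-frame}.

\begin{proposition}\label{P-frame}
There are $n\le N+1+d/2$ and $\psi_1,\dots,\psi_n\in\Sch$ whose translates
$\psi_j(\cdot-\gamma)$, $\gamma\in\Gamma$, form a Parseval frame of $\Ran P_\B$.
That is, the map $S_0:e_{\gamma,j}\mapsto\psi_j(\cdot-\gamma)$ satisfies
$S_0S_0^*=P_\B$.
\end{proposition}

Fix any Parseval frame of this form, with any finite $n$. The unperturbed
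hopping matrices are
\[
[\m^\circ_\gamma]_{j,l}=\big(\psi_j(\cdot-\gamma),H^\circ\psi_l\big)
=\int_{\T}e^{i\theta\cdot\gamma}
\big(\hat\psi_j(\theta),\hat H(\theta)\hat\psi_l(\theta)\big)\,d\theta .
\]

\begin{theorem}\label{T-main}
Assume Hypotheses \ref{H-1}--\ref{H-3} and let $0<4\delta<E_+-E_-$. There is
$\epsilon_0>0$ such that for $(\epsilon,c)\in[0,\epsilon_0]\times[0,1]$ there
exist an orthogonal projection $P\ec$ in $\HH$, an isometry
$\CC\ec:\Ran P\ec\to\KK$, and a rapidly decaying sequence $\m^\epsilon$,
independent of $c$ and $B^\epsilon$, with the following properties. Below, $J$
is any compact interval in $(E_-+2\delta,E_+-2\delta)$, and the constants do not
depend on $\epsilon,c,J$.
\begin{enumerate}
\item One has $P^{0,0}=P_\B$ and $P\ec=\Op^A(p\ec)$, where $p\ec\in S^{-\infty}$
and $p\ec-p^{0,0}=O(\epsilon)$ in $S^{-\infty}$. The range of $P\ec$ lies in the
domain of $H\ec$, and
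\[
\|(1-P\ec)H\ec P\ec\|\le C\epsilon .
\]
\item $\CC\ec$ is the coordinate map of a Parseval frame of $\Ran P\ec$ of the
form $\Lambda\ec(x,\gamma)\phi_{\gamma,j}(x-\gamma)$, where
$\phi_{\gamma,j}=\psi_j+O(\epsilon)$ in $\Sch$ uniformly in $\gamma$. If $M\ec$
is the matrix of $P\ec H\ec P\ec$ in this frame, then for every $\nu$
\begin{align}
\|\m^\epsilon_\gamma-\m^\circ_\gamma\|&\le C_\nu\,\epsilon\,\jb{\gamma}^{-\nu},
\label{F-m}\\
\|M\ec_{\alpha,\beta}-\Lambda\ec(\alpha,\beta)\,\m^\epsilon_{\alpha-\beta}\|
&\le C_\nu\,c\epsilon\,\jb{\alpha-\beta}^{-\nu}.\label{F-M}
\end{align}
\item The operator $\tOp(\m^\epsilon)$ is self-adjoint, and
\begin{align}
\dist\big(\lambda,\sigma(H\ec)\big)&\le C\epsilon(c+\epsilon)
&&\text{for }\lambda\in J\cap\sigma(\tOp(\m^\epsilon)),\label{F-sp1}\\
\dist\big(\lambda,\sigma(\tOp(\m^\epsilon))\big)&\le C\epsilon(c+\epsilon)
&&\text{for }\lambda\in J\cap\sigma(H\ec).\label{F-sp2}
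\end{align}
If $k_0=1$ and $n>N+1$, the point $0$ is to be added to $\sigma(H\ec)$ in
\eqref{F-sp1}.
\item One has $\|(1-P\ec)E_J(H\ec)\|\le C\epsilon$. For all
$v\in\Ran E_J(H\ec)$ and $t\in\R$,
\begin{equation}\label{F-dyn}
\big\|e^{-itH\ec}v-[\CC\ec]^*e^{-it\tOp(\m^\epsilon)}\CC\ec P\ec v\big\|
\le C\big[\epsilon+|t|\,\epsilon(c+\epsilon)\big]\|v\|.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This is the main theorem of \cite[\S2.3]{CHP1}, together with the properties
listed before it there, and with a better dependence on $t$. Three comments on
the formulation are needed.
\begin{itemize}
\item The printed spectral estimate has $J$ inside the distances and lets
$\lambda$ run over the whole spectra. This cannot be meant, since $\sigma(H\ec)$
is unbounded. We use the form in \cite[\S3.4.1]{CHP1}, from which it is derived.
\item For $k_0=1$ the window contains $0$. The exception in point 3 is then
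unavoidable, because a redundant frame produces the eigenvalue $0$ already at
$\epsilon=0$.
\item The condition $\delta>0$, the right side of \eqref{F-m} and the first
bound in point 4 are as in the results of \cite[\S\S3, 4]{CHP1} to which the
statement there refers.
\end{itemize}
The objects $P\ec,\CC\ec,\m^\epsilon$ are not unique. Appendix \ref{A-orig},
which is not needed for the proof, shows that the estimates also hold for the
particular choice made in \cite{CHP1}.
\end{remark}

\section{Regular families of magnetic operators}

\subsection{Covariance and Lipschitz dependence on the field}

Choose numbers $C_k>0$ that bound the $C^k$-norms of $B^\bullet$ and of all the
$B^\epsilon$, and put $|b|=\sup_kC_k^{-1}\|b\|_{C^k}$. This norm is invariant
under the translations $\tau_\gamma b=b(\cdot+\gamma)$, and
\begin{equation}\label{F-norm}
|\epsilon B^\bullet|\le\epsilon,\qquad
|\tau_\gamma B\ec-\epsilon B^\bullet|\le c\epsilon\quad(\gamma\in\Gamma).
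\end{equation}
From now on $b$ runs through \emph{all} magnetic fields with $|b|\le r$. The
radius $r\le1$ will be decreased finitely many times, and $\epsilon_0\le r/2$.

The flux of $b=\frac12\sum b_{jl}\,dx_j\wedge dx_l$ through the oriented
triangle with vertices $0,x,y$ is
\[
\Phi_b(x,y)=\sum_{j,l}x_jy_l\iint_{s,t\ge0,\ s+t\le1}b_{jl}(sx+ty)\,ds\,dt .
\]
Put $\Lambda_b=e^{-i\Phi_b}$. If $dA'=b$, Stokes' formula gives
$\Lambda_b(x,y)=\Lambda^{A'}(0,x)\Lambda^{A'}(x,y)\Lambda^{A'}(y,0)$, so
$\Lambda_b$ is the phase of the transverse gauge. Let $\Op_b$ be the
quantization with this phase. Let $H_b$ be the closure of $\Op_b(h^\circ)$,
whose kernel is $\Lambda_b$ times that of $H^\circ$; it is self-adjoint by (F3).
Conjugating by $\Lambda\ec(0,x)$ in both $\HH$ and $\KK$, we may assume in
Theorem \ref{T-main} that
\[
\Lambda\ec=\Lambda_b,\qquad H\ec=H_b\qquad\text{for }b=B\ec .
\]
The magnetic translations are the unitary operators defined on both $\HH$ and
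$\KK$ by
\[
(T_{b,\gamma}u)(x)=\Lambda_b(x,\gamma)\,u(x-\gamma),\qquad\gamma\in\Gamma .
\]
They preserve $\D^k$, $\Sch$ and $\s$, and $T_{b,\gamma}e_{0,j}=e_{\gamma,j}$.
We extend the definition of $S_0$ by setting
$S_be_{\gamma,j}=T_{b,\gamma}\psi_j$.

\begin{definition}
Let $\mathscr U,\mathscr V$ be among the spaces $\D^k,\Sch,\s$. A family
$X_b:\mathscr U\to\mathscr V$ is \emph{regular}, written
$X_b\in\Reg(\mathscr U,\mathscr V)$, if it is
\begin{itemize}
\item \emph{covariant}: $X_bT_{b,\gamma}=T_{b,\gamma}X_{\tau_\gamma b}$ for all
$b$ and $\gamma$; and
\item \emph{Lipschitz}: the operators $X_b$ and $(X_b-X_{b'})/|b-b'|$,
$b\ne b'$, form an equicontinuous set of maps from $\mathscr U$ to $\mathscr V$.
\end{itemize}
\end{definition}

Sums and products of regular families are clearly regular.

\begin{lemma}\label{L-basic}
For every $k\in\R$:
\begin{enumerate}
\item $\Op_b(F)\in\Reg(\D^{k+m},\D^k)$ if $F\in S^m_1$ is periodic in $x$;
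\item $S_b\in\Reg(\s,\Sch)$ and $S_b^*\in\Reg(\D^k,\s)$.
\end{enumerate}
In particular, $\D^p$ is contained in the domain of $H_b$.
\end{lemma}

\begin{proof}
Each kernel has the form $\Lambda_b(x,y)g(x,y)$ with
$g(x+\gamma,y+\gamma)=g(x,y)$. Passing from $X_b$ to
$T_{b,\gamma}^*X_bT_{b,\gamma}$ replaces the phase by
\begin{equation}\label{F-Stokes}
\Lambda_b(\gamma,x+\gamma)\,\Lambda_b(x+\gamma,y+\gamma)\,
\Lambda_b(y+\gamma,\gamma)=\Lambda_{\tau_\gamma b}(x,y),
\end{equation}
by Stokes' formula. This proves covariance.

The flux $\Phi_b$ is linear in $b$. It is $O(|b|\jb{x}\jb{y})$, and so is each
of its derivatives. Moreover,
$\Lambda_b-\Lambda_{b'}=-i\Phi_{b-b'}\int_0^1\Lambda_{b'+t(b-b')}\,dt$. Hence,
if $w$ is $\Lambda_b$ or $(\Lambda_b-\Lambda_{b'})/|b-b'|$, then for every $L$
and uniformly in $b,b'$,
\begin{equation}\label{F-w}
|\partial^aw(x,y)|\le C(\jb{x}\jb{y})^{L+1}
\le C'\jb{x-y}^{L+1}\jb{y}^{2L+2},\qquad|a|\le L .
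\end{equation}
It remains to bound the operator $Y$ with kernel $wg$ in each case.

1. Take $L$ from (F1) for the orders $m$ and $k$. Given $\nu\ge0$, let
$\nu'=\nu+2L+2$ and choose an integer $l$ with $2l\ge\nu+L+1$. After integration
by parts in $\xi$, the operator $\jb{x}^\nu Y\jb{x}^{-\nu'}$ has the amplitude
\[
\frac{\jb{x}^\nu\,w(x,y)}{\jb{y}^{\nu'}\jb{x-y}^{2l}}\cdot
\big[(1-\Delta_\xi)^lF\big]\Big(\frac{x+y}2,\xi\Big).
\]
By \eqref{F-w}, the derivatives of order at most $L$ of the first factor are
uniformly bounded. So (F1) gives
$\|\jb{x}^\nu Yu\|_{\Sob^k}\le C\|\jb{x}^{\nu'}u\|_{\Sob^{k+m}}$.

2. Since $\psi_j\in\Sch$, \eqref{F-w} gives for every $L\in\mathbb N$ and
$\nu\in\R$
\[
\big\|\jb{x}^\nu w(\cdot,\gamma)\,\psi_j(\cdot-\gamma)\big\|_{\Sob^L}
\le C\jb{\gamma}^{\nu+2L+2}.
\]
Summing against a sequence in $\s$ proves the claim for $S_b$. Pairing with an
element of $\D^{-L}$, and taking $\nu$ large and negative, proves it for
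$S_b^*$.
\end{proof}

\subsection{From one cell to the whole space}

Let $\chi_\gamma$ be multiplication by the indicator function of $\gamma+\E$, on
$\HH$ or on $\KK$, and let $\chi=\chi_0$. Then
$T_{b,\gamma}\chi T_{b,\gamma}^*=\chi_\gamma$. Note that $\chi$ maps the unit
ball into a bounded subset of $\D^0$, respectively $\s$.

\begin{lemma}\label{L-glue}~
\begin{enumerate}
\item Let $Y_\gamma$, $\gamma\in\Gamma$, be operators from $\HH$ or $\KK$ to
$\HH$ or $\KK$, with $\|\jb{x}^\nu Y_\gamma\chi\|\le C_\nu\eta$ for all
$\nu,\gamma$ and some $\eta\le1$. Then
$Y=\sum_\gamma T_{b,\gamma}Y_\gamma\chi T_{b,\gamma}^*$ converges strongly,
$\|Y\|\le C\eta$, and $Y$ is local. All bounds depend only on the $C_\nu$.
\item A regular family $X_b$ from $\D^0$ or $\s$ to $\D^0$ or $\s$ extends to a
uniformly local family between the corresponding Hilbert spaces. If $X_0=0$,
then $\|X_b\|\le C|b|$.
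\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\|\chi_\alpha Y\chi_\gamma\|=\|\chi_{\alpha-\gamma}Y_\gamma\chi\|
\le C'_\nu\eta\jb{\alpha-\gamma}^{-\nu}$, so Schur's test bounds $Y$. The
partial sums are $Y\sum\chi_\gamma$ and converge strongly. Each
$\theta$-derivative of $\chi_\alpha Y(\theta)\chi_\gamma$ costs a factor
$C\jb{\alpha-\gamma}$, so the same test gives locality.

2. By covariance,
$X_b\chi_\gamma=T_{b,\gamma}X_{\tau_\gamma b}\chi T_{b,\gamma}^*$. Apply point 1
to $Y_\gamma=X_{\tau_\gamma b}\chi$. By the Lipschitz property we may take
$\eta=1$, and $\eta=|b|$ if $X_0=0$.
\end{proof}

\begin{lemma}\label{L-gap}
Let $V_b\in\Reg(\D^0,\D^0)$ be symmetric and let $K_b=H_b+V_b$. Let
$Z\subset\Co$ have positive distance from $\sigma(K_0)$ and real part bounded
above. If $r$ is small, then $Z\cap\sigma(K_b)=\emptyset$, and the resolvents
$(K_b-z)^{-1}$, $z\in Z$, are uniformly local on $\HH$.
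\end{lemma}

\begin{proof}
By Lemma \ref{L-glue}, $V_b$ is bounded and local. Thus $K_b$ is self-adjoint
and $K_0:\Sob^p\to\HH$ is local. As $K_0$ is bounded below, $\jb{\mu}/|\mu-z|$
is bounded for $\mu\in\sigma(K_0)$ and $z\in Z$. So $R=(K_0-z)^{-1}$ is bounded
from $\HH$ to $\Sob^p$ uniformly in $z\in Z$. By (L2) and (L1) these operators
are equicontinuous from $\D^0$ to $\D^p$. Since $K_b\in\Reg(\D^p,\D^0)$,
\[
\|\jb{x}^\nu(K_{\tau_\gamma b}-K_0)R\chi\|\le C_\nu|b| .
\]
By Lemma \ref{L-glue}, the operators
\[
\widetilde R=\sum_\gamma T_{b,\gamma}R\chi T_{b,\gamma}^*,\qquad
Y=\sum_\gamma T_{b,\gamma}(K_{\tau_\gamma b}-K_0)R\chi T_{b,\gamma}^*
\]
are uniformly local, and $\|Y\|\le C|b|\le1/2$ for small $r$. Apply $K_b-z$ to
$\widetilde R$ term by term. Since $K_b$ is covariant and closed, we obtain
$(K_b-z)\widetilde R=1+Y$. Hence $K_b-z$ is onto, and therefore invertible,
because $K_b$ is self-adjoint. Its inverse $\widetilde R(1+Y)^{-1}$ is uniformly
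local by (L2).
\end{proof}

\section{Parseval frames and magnetic matrices}

\subsection{The unperturbed frame}\label{SS-frame}

\begin{proof}[Proof of Proposition \ref{P-frame}]
We use the classical general position argument. The scalar products with a basis
of $\Ran\hat P(\theta_0)$ separate the points of $\Ran\hat P(\theta)$ for
$\theta$ near $\theta_0$. By compactness of $\T$ there is thus a linear map
$F:\Co^n\to L^2(\E)$ such that $F^*$ is injective on every $\Ran\hat P(\theta)$.
Take $n$ minimal.

The set $\bigcup_\theta F^*\Ran\hat P(\theta)$ is the smooth image of a manifold
of real dimension $d+2(N+1)$. If $2n>d+2(N+1)$, it has measure zero and misses
some vector $\zeta\in\Co^n$. Composing $F^*$ with the orthogonal projection onto
$\zeta^\perp$ then preserves injectivity on every $\Ran\hat P(\theta)$, contrary
to minimality. Hence $n\le N+1+d/2$.

The operator $V=(\hat PFF^*\hat P+1-\hat P)^{-1/2}\hat PF$ is a smooth function
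of $\theta$, and $VV^*=\hat P$. Let $\hat\psi_j(\theta)$ be the $j$-th column of
$V(\theta)$. Then $S_0$ has the fibres $V(\theta)$, so $S_0S_0^*=P_\B$.
Smoothness in $\theta$ gives $\psi_j\in\D^0$. As $H^\circ$ is bounded on
$\Ran P_\B$, we also have $\psi_j\in\bigcap_k\Sob^k$. These two properties imply
$\psi_j\in\Sch$.
\end{proof}

\subsection{The magnetic frame}

\begin{definition}
A \emph{magnetic frame} is a family of partial isometries $W_b:\KK\to\HH$ such
that $W_0=S_0$, $W_b\in\Reg(\s,\Sch)$, and $W_b^*\in\Reg(\D^k,\s)$ for all
$k\in\R$.
\end{definition}

Put $f(t)=t^{-1/2}$ for $t>1/2$ and $f(t)=0$ for $t\le1/2$.

\begin{proposition}\label{P-W}
If $r$ is small, then $W_b=S_b\,f(S_b^*S_b)$ is a magnetic frame.
\end{proposition}

\begin{proof}
The family $G_b=S_b^*S_b$ belongs to $\Reg(\s,\s)$, and $G_0$ is a projection
because $S_0S_0^*$ is one. By Lemma \ref{L-glue}, $S_b$ is bounded, $G_b$ is
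uniformly local, and $\|G_b^2-G_b\|\le C|b|$. For small $r$ the spectrum of
$G_b$ therefore lies within $1/4$ of $\{0,1\}$, and
\begin{equation}\label{F-f}
f(G_b)=\frac1{2\pi i}\oint_{|z-1|=1/2}z^{-1/2}(z-G_b)^{-1}\,dz .
\end{equation}
These resolvents have norm at most $4$, so they are equicontinuous on $\s$ by
(L2) and (L1). They are covariant, and by the resolvent identity they are
Lipschitz, uniformly in $z$. Thus $f(G_b)\in\Reg(\s,\s)$, and $W_b,W_b^*$
inherit the regularity of $S_b,S_b^*$. Finally, $W_b^*W_b=G_bf(G_b)^2$ is a
projection, and $W_0=S_0G_0=S_0$.
\end{proof}

The rest of the proof applies to any magnetic frame. Set
\[
P_b=W_bW_b^*,\qquad M_b=W_b^*H_bW_b,\qquad\m(b)_\gamma=[M_b]_{\gamma,0}.
\]
As products of regular families, $P_b\in\Reg(\D^k,\Sch)$ for all $k$, and
$M_b\in\Reg(\s,\s)$. With $b=B\ec$, the objects of Theorem \ref{T-main} are
\begin{equation}\label{F-objects}
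P\ec=P_b,\qquad\CC\ec=W_b^*|_{\Ran P_b},\qquad
\m^\epsilon=\m(\epsilon B^\bullet).
\end{equation}

\begin{proof}[Proof of point 1 of Theorem \ref{T-main}]
We have $P_0=S_0S_0^*=P_\B$. The family $H_bP_b$ is in $\Reg(\D^0,\D^0)$, so it
is bounded on $\HH$ by Lemma \ref{L-glue}. Since $H_b$ is closed, its domain
contains $\Ran P_b$. The regular family $(1-P_b)H_bP_b$ vanishes at $b=0$, so
the same lemma gives
\begin{equation}\label{F-inv}
\|(1-P_b)H_bP_b\|\le C|b| .
\end{equation}

Write the kernel of $P_b$ as $(P_b\delta_y)(x)=\Lambda_b(x,y)g_b(x,y)$, where
$\delta_y$ is the Dirac mass. For each $a$, the distributions
$\partial^a\delta_y$, $y\in\E$, form a bounded subset of some $\D^k$. The
Lipschitz property of $P_b$ and \eqref{F-w} therefore give, for $y\in\E$ and all
$a,\nu$,
\[
|\partial^ag_0(x,y)|\le C\jb{x-y}^{-\nu},\qquad
|\partial^a(g_b-g_0)(x,y)|\le C|b|\jb{x-y}^{-\nu}.
\]
By covariance and \eqref{F-Stokes},
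$g_b(x+\gamma,y+\gamma)=g_{\tau_\gamma b}(x,y)$, so these bounds hold for all
$y$. The symbol of $P_b$ is
\[
p\ec(x,\xi)=\int e^{-i\xi\cdot y}\,
\big(\overline{\Lambda^{A^\circ}}g_b\big)(x+y/2,x-y/2)\,dy ,
\]
and here the derivatives of $\Lambda^{A^\circ}$ are bounded by powers of
$\jb{y}$. The claims about $p\ec$ follow.
\end{proof}

\subsection{The effective magnetic matrix}

\begin{proof}[Proof of point 2 of Theorem \ref{T-main}]
Since $W_bW_b^*=P_b$, the vectors
$W_be_{\gamma,j}=T_{b,\gamma}W_{\tau_\gamma b}e_{0,j}$ form a Parseval frame of
$\Ran P_b$ with coordinate map $W_b^*$, and $M\ec=M_b$. By the Lipschitz
property, $\phi_{\gamma,j}=W_{\tau_\gamma b}e_{0,j}$ equals $\psi_j+O(|b|)$ in
$\Sch$.

Now apply both parts of the regularity of $M_b$ to the vectors $e_{0,j}$. The
identity $M_bT_{b,\beta}=T_{b,\beta}M_{\tau_\beta b}$ and the Lipschitz property
become
\begin{equation}\label{F-exact}
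[M_b]_{\alpha,\beta}=\Lambda_b(\alpha,\beta)\,\m(\tau_\beta b)_{\alpha-\beta},
\qquad
\|\m(b)_\gamma-\m(b')_\gamma\|\le C_\nu|b-b'|\jb{\gamma}^{-\nu}.
\end{equation}
As $\m(0)=\m^\circ$, the estimates \eqref{F-m} and \eqref{F-M} follow from
\eqref{F-norm}.
\end{proof}

For the constant field $\epsilon B^\bullet$, formula \eqref{F-exact} and the
self-adjointness of $M_{\epsilon B^\bullet}$ give
$\m^\epsilon_{-\gamma}=(\m^\epsilon_\gamma)^*$. Hence $\tOp(\m^\epsilon)$ is
self-adjoint. By \eqref{F-M} and Schur's test,
\begin{equation}\label{F-MOp}
\|M\ec-\tOp(\m^\epsilon)\|\le Cc\epsilon .
\end{equation}

\section{The effective spectrum and time evolution}

\subsection{Reduction to an almost invariant subspace}

Let $H$ be self-adjoint and let $P$ be an orthogonal projection whose range lies
in the domain of $H$. Put $Q=1-P$ and $\eta=\|QHP\|$. Subtracting the bounded
operator $QHP+(QHP)^*$ from $H$ leaves $\ham\oplus H_\perp$, where $\ham=PHP$
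acts in $\Ran P$ and $H_\perp=QHQ$ acts in $\Ran Q$. So both are self-adjoint.

\begin{proposition}\label{P-red}
Let $J$ be a compact interval, possibly a point, such that
$\dist(J,\sigma(H_\perp))\ge\rho>0$.
\begin{enumerate}
\item Every point of $J\cap\sigma(H)$ is within $\eta^2/\rho$ of $\sigma(\ham)$,
and every point of $J\cap\sigma(\ham)$ is within $\eta^2/\rho$ of $\sigma(H)$.
\item One has $\|QE_J(H)\|\le\eta/\rho$, and for $v\in\Ran E_J(H)$
\[
\|e^{-itH}v-e^{-it\ham}Pv\|\le\rho^{-1}(\eta+|t|\eta^2)\|v\| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\lambda\in J$, and let $v_j$ be unit vectors with $(H-\lambda)v_j\to0$.
The $Q$-component of this relation is $(H_\perp-\lambda)Qv_j=-QHPv_j+o(1)$. So
$\|Qv_j\|\le(\eta/\rho)\|Pv_j\|+o(1)$, and in particular $\liminf\|Pv_j\|>0$.
The $P$-component then gives
\[
\|(\ham-\lambda)Pv_j\|\le\eta\|Qv_j\|+o(1)\le(\eta^2/\rho)\|Pv_j\|+o(1).
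\]
Conversely, let $u_j\in\Ran P$ be unit vectors with $(\ham-\lambda)u_j\to0$.
Then $v_j=u_j-(H_\perp-\lambda)^{-1}QHu_j$ has norm at least $1$, and
\[
(H-\lambda)v_j=(\ham-\lambda)u_j-PH(H_\perp-\lambda)^{-1}QHu_j
\]
has norm at most $\eta^2/\rho+o(1)$.

2. Write $J=[\mu-\ell,\mu+\ell]$ and $E=E_J(H)$. Taking norms in
\[
(H_\perp-\mu)QE=QE\,(H-\mu)E-QHPE
\]
gives $(\ell+\rho)\|QE\|\le\ell\|QE\|+\eta$, which is the first bound. The
vector $v_t=e^{-itH}v$ stays in $\Ran E$, so $\|Qv_t\|\le(\eta/\rho)\|v\|$ for
all $t$. Therefore
\[
\frac{d}{dt}\,e^{it\ham}Pv_t=-ie^{it\ham}PHQv_t
\]
has norm at most $(\eta^2/\rho)\|v\|$. Integrating, and adding the bound on
$Qv_t$, proves the claim.
\end{proof}

\subsection{End of the proof of the main theorem}

\begin{proof}[Proof of points 3 and 4 of Theorem \ref{T-main}]
We first locate the spectrum on the complement of $\Ran P_b$. Consider
\[
K_b=(1-P_b)H_b(1-P_b)+E_+P_b .
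\]
The difference $K_b-H_b=-P_bH_b-H_bP_b+P_bH_bP_b+E_+P_b$ is symmetric and
belongs to $\Reg(\D^0,\D^0)$. By Hypothesis \ref{H-2}, $K_0$ has no spectrum in
$(E_-,E_+)$. By Lemma \ref{L-gap}, $K_b$ has no spectrum in
$(E_-+\delta,E_+-\delta)$ if $r$ is small.

Now take $b=B\ec$, $H=H_b$ and $P=P_b$. Then $K_b=E_+\oplus H_\perp$, so
$\dist(J,\sigma(H_\perp))\ge\delta$. By \eqref{F-inv}, $\eta\le C\epsilon$.
Since $W_b$ is a partial isometry onto $\Ran P$, the operator
$M_b=W_b^*\ham W_b$ vanishes on $\ker W_b$ and is unitarily equivalent to $\ham$
on $(\ker W_b)^\perp$. Thus
\[
\sigma(\ham)\subset\sigma(M_b)\subset\sigma(\ham)\cup\{0\},\qquad
W_be^{-itM_b}W_b^*=e^{-it\ham}P .
\]

Point 4 now follows from Proposition \ref{P-red}(2), because \eqref{F-MOp} gives
$\|e^{-itM_b}-e^{-it\tOp(\m^\epsilon)}\|\le C|t|c\epsilon$. Likewise,
\eqref{F-sp2} follows from Proposition \ref{P-red}(1) and \eqref{F-MOp}.

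For \eqref{F-sp1}, let $\lambda\in J\cap\sigma(\tOp(\m^\epsilon))$. By
\eqref{F-MOp} there is $\mu\in\sigma(M_b)$ with
$|\mu-\lambda|\le Cc\epsilon\le\delta/2$, if $\epsilon_0$ is small. If
$\mu\in\sigma(\ham)$, Proposition \ref{P-red}(1), applied to $\{\mu\}$ with
$\rho=\delta/2$, gives $\dist(\mu,\sigma(H))\le C\epsilon^2$. Otherwise $\mu=0$
and $\ker W_b\ne\{0\}$. This is impossible if $k_0\ge2$, since then $\mu>E_->0$.
It is also impossible if $n=N+1$. In that case the fibres of $S_0$ have full
rank, so $W_0^*W_0=1$, and $\|W_b^*W_b-1\|\le C|b|<1$ by Lemma \ref{L-glue}. The
remaining case is the exception made in point 3.
\end{proof}

\appendix

\section{The objects of the original construction}\label{A-orig}

We show here that the method also covers the specific objects of \cite{CHP1}.
Let $W_b$ be the frame of Proposition \ref{P-W} and $P_b=W_bW_b^*$. For
orthogonal projections with $\|P'-P\|<1$, let $U(P',P)$ be the Sz.-Nagy unitary.
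It maps $\Ran P$ onto $\Ran P'$ and acts on $\Ran P$ as $P'(PP'P)^{-1/2}$. Using
$f(SS^*)S=Sf(S^*S)$, the definitions in \cite[\S\S3.3, 4.3]{CHP1} read as
follows.
\begin{itemize}
\item Write $H^\circ P_\B=\Op^0(F)$, and let now $K_b=H_b-\Op_b(F)$. Let $P'_b$
be the Riesz projection of $K_b$ for the circle $|z|=E_0/2$. Then
$P\ec_\B=P'_b$ for $b=B\ec$.
\item Let $W'_b=U(P'_b,P_b)W_b$. Then
$[\m^\epsilon_\B]_\gamma=[(W'_b)^*H_bW'_b]_{\gamma,0}$ for
$b=\epsilon B^\bullet$.
\item For $b=B\ec$, let
$\widetilde S=\sum_\gamma T_{b,\gamma}W'_{\epsilon B^\bullet}\chi T_{b,\gamma}^*$
and $\widetilde W=\widetilde Sf(\widetilde S^*\widetilde S)$. Then
$[\CC\ec_\B]^*=U(P'_b,\widetilde W\widetilde W^*)\widetilde W$.
\end{itemize}

\begin{proposition}
For small $\epsilon$ these objects are well defined. They satisfy \eqref{F-m}
and points 1, 3 and 4 of Theorem \ref{T-main}.
\end{proposition}

\begin{proof}
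\emph{Step 1: $P'_b$ is regular.} The kernel of $H^\circ P_\B$ is
$\sum_{\gamma,j}(H^\circ\psi_j)(x-\gamma)\overline{\psi_j(y-\gamma)}$, so
$F\in S^{-\infty}$. Also $\sigma(K_0)\subset\{0\}\cup[E_0,\infty)$. By Lemmas
\ref{L-basic} and \ref{L-gap}, the resolvents $R_b=(K_b-z)^{-1}$ exist for
$|z|=E_0/2$ and are equicontinuous on $\D^0$. By elliptic regularity, (L2) and
(L1), $R_0$ maps $\D^k$ continuously to $\D^{k+p}$ for every $k$, uniformly in
$z$.

Since $\Lambda_b(x,x)=1$, Taylor's formula gives
$\Lambda_b-1=\sum_j(x_j-y_j)w_j$, where the $w_j$ obey \eqref{F-w} with $L+1$ in
place of $L$ on the right. An integration by parts turns $x_j-y_j$ into a
$\xi_j$-derivative of the symbol. The proof of Lemma \ref{L-basic} thus shows
that $D_b=K_0-K_b$ is equicontinuous from $\D^{k+p-1}$ to $\D^k$. So $D_bR_0$
and $R_0D_b$ gain one derivative. For large $l$, the identity
\[
R_b=\sum_{j=0}^{2l-1}R_0(D_bR_0)^j+(R_0D_b)^lR_b(D_bR_0)^l
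\]
on $\Sch$ shows that $R_b$ is equicontinuous from $\D^k$ to $\D^{k+p}$. It is
then Lipschitz, because $R_b-R_{b'}=R_b(K_{b'}-K_b)R_{b'}$. Hence
$P'_b\in\Reg(\D^k,\D^k)$ for all $k\in\R$.

\emph{Step 2: $W'_b$ is a magnetic frame.} As $P'_0=P_\B=P_0$, Lemma
\ref{L-glue} gives $\|P'_b-P_b\|\le C|b|$. So $W'_b$ is defined,
$W'_b(W'_b)^*=P'_b$, and $W'_b=S'_bf((S'_b)^*S'_b)$ with $S'_b=P'_bW_b$. The
family $S'_b$ has the properties in Lemma \ref{L-basic}(2), and $S'_0=S_0$. The
proof of Proposition \ref{P-W} uses nothing else, so $W'_b$ is a magnetic frame.
Theorem \ref{T-main} therefore holds for the objects \eqref{F-objects} built
from $W'_b$. Its projection and its sequence are exactly $P\ec_\B$ and
$\m^\epsilon_\B$.

\emph{Step 3: the coordinate map.} For $b=B\ec$, covariance gives
\[
\widetilde S-W'_b=\sum_\gamma T_{b,\gamma}
\big(W'_{\epsilon B^\bullet}-W'_{\tau_\gamma b}\big)\chi T_{b,\gamma}^* .
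\]
This is $O(c\epsilon)$ in norm, by \eqref{F-norm} and Lemma \ref{L-glue}(1). By
the Cauchy formula \eqref{F-f}, $\widetilde W=W'_b+O(c\epsilon)$. Hence
$\widetilde W\widetilde W^*=P'_b+O(c\epsilon)$, so $\CC\ec_\B$ is a well-defined
isometry on $\Ran P'_b$, and $[\CC\ec_\B]^*=W'_b+O(c\epsilon)$. Using it in
\eqref{F-dyn} changes the left side by at most $Cc\epsilon\|v\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} N. Athmouni, M. M\u{a}ntoiu and R. Purice: \textit{On the
continuity of spectra for families of magnetic pseudodifferential operators}.
J. Math. Phys. \textbf{51}, 083517 (2010).

\bibitem{AK} D. Auckly and P. Kuchment: \textit{On Parseval frames of
exponentially decaying composite Wannier functions}. Contemp. Math.
\textbf{717}, 227--240 (2018).

\bibitem{Be} J. Bellissard: \textit{$C^*$ algebras in solid state physics. 2D
electrons in a uniform magnetic field}. London Math. Soc. Lecture Note Ser.
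\textbf{136}, 49--76 (1988).

\bibitem{CHP1} H. D. Cornean, B. Helffer and R. Purice: \textit{A rigorous
Peierls-Onsager effective dynamics for semimetals in long-range magnetic
fields}. arXiv:2411.14171 (2024).

\bibitem{CHP2} H. D. Cornean, B. Helffer and R. Purice: \textit{A fresh look at
the Peierls-Onsager substitution}. arXiv:2601.16745 (2026).

\bibitem{CIP} H. D. Cornean, V. Iftimie and R. Purice: \textit{Peierls
substitution via minimal coupling and magnetic pseudo-differential calculus}.
Rev. Math. Phys. \textbf{31}, 1950008 (2019).

\bibitem{CN} H. D. Cornean and G. Nenciu: \textit{On eigenfunction decay of two
dimensional magnetic Schr\"odinger operators}. Commun. Math. Phys. \textbf{192},
671--685 (1998).

\bibitem{CPT} H. D. Cornean, G. Peluso and M. H. Thorn: \textit{Almost invariant
subspaces in the topologically non-trivial setting: a pedestrian approach}.
arXiv:2610.16393 (2026).

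\bibitem{CP} H. D. Cornean and R. Purice: \textit{On the regularity of the
Hausdorff distance between spectra of perturbed magnetic Hamiltonians}. Oper.
Theory Adv. Appl. \textbf{224}, 55--66 (2012).

\bibitem{DK} C. Davis and W. M. Kahan: \textit{The rotation of eigenvectors by a
perturbation. III}. SIAM J. Numer. Anal. \textbf{7}, 1--46 (1970).

\bibitem{FT} S. Freund and S. Teufel: \textit{Peierls substitution for magnetic
Bloch bands}. Anal. PDE \textbf{9}, 773--811 (2016).

\bibitem{HS} B. Helffer and J. Sj\"ostrand: \textit{\'Equation de Schr\"odinger
avec champ magn\'etique et \'equation de Harper}. Lecture Notes in Physics
\textbf{345}, 118--197 (1989).

\bibitem{IMP} V. Iftimie, M. M\u{a}ntoiu and R. Purice: \textit{Quantum
observables as magnetic pseudodifferential operators}. Rev. Roumaine Math. Pures
Appl. \textbf{64}, 197--223 (2019).

\bibitem{Ku1} P. Kuchment: \textit{An overview of periodic elliptic operators}.
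Bull. Amer. Math. Soc. \textbf{53}, 343--414 (2016).

\bibitem{Ku2} P. Kuchment: \textit{Tight frames of exponentially decaying
Wannier functions}. J. Phys. A \textbf{42}, 025203 (2009).

\bibitem{Kg} H. Kumano-go: \textit{Pseudo-Differential Operators}. MIT Press
(1981).

\bibitem{Lu} J. M. Luttinger: \textit{The effect of a magnetic field on
electrons in a periodic potential}. Phys. Rev. \textbf{84}, 814--817 (1951).

\bibitem{Ne1} G. Nenciu: \textit{Dynamics of band electrons in electric and
magnetic fields: rigorous justification of the effective Hamiltonians}. Rev.
Mod. Phys. \textbf{63}, 91--127 (1991).

\bibitem{Ne2} G. Nenciu: \textit{On asymptotic perturbation theory for quantum
mechanics: almost invariant subspaces and gauge invariant magnetic perturbation
theory}. J. Math. Phys. \textbf{43}, 1273--1298 (2002).

\bibitem{PST} G. Panati, H. Spohn and S. Teufel: \textit{Effective dynamics for
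Bloch electrons: Peierls substitution and beyond}. Commun. Math. Phys.
\textbf{242}, 547--578 (2003).

\bibitem{Pe} R. E. Peierls: \textit{Quantum Theory of Solids}. Oxford University
Press (1955).

\bibitem{Z} J. Zak: \textit{Magnetic translation group}. Phys. Rev.
\textbf{134}, A1602 (1964).

\end{thebibliography}
\end{document}
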